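\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title[Symplectic dynamical $r$-matrices and coboundaries]
{A coboundary formula for the quantization of symplectic dynamical $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alekseev and Calaque that symplectic dynamical $r$-matrices can be
quantized, whether or not the base is abelian. The twist is obtained as the coboundary of a solution of a linear
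equation with coefficients in a Weyl algebra, so that the twist equation holds for formal reasons.
No star-product on the associated symplectic manifold is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a finite dimensional real Lie algebra $\mg$ with Lie group $G$, a Lie subalgebra $\mh$, and an invariant
open subset $U$ of $\mh^*$. Choose a basis $(h_i)_i$ of $\mh$ and let $(\la^i)_i$ be the associated coordinates
on $U$. A {\em triangular dynamical $r$-matrix} is a smooth $\mh$-equivariant solution $r:U\to\wedge^2\mg$ of
$$
\frac12[r,r]=\sum_ih_i\wedge\frac{\partial r}{\partial\la^i}\,.
$$
Together, equivariance and this equation say that the bivector field
$$
\pi_r=\pi_{lin}+\sum_i\frac{\partial}{\partial\la^i}\wedge\overrightarrow{h_i}+\overrightarrow{r(\la)}
$$
on $M=U\times G$ is Poisson \cite[Proposition 2.1]{X}, where $\pi_{lin}$ denotes the Lie--Poisson structure of
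$\mh^*$. One says that $r$ is {\em symplectic} when the Poisson structure $\pi_r$ is nondegenerate.

Let $\mh_\hbar$ be $\mh[[\hbar]]$ with its bracket multiplied by $\hbar$. Symmetrization transports the product
of $U(\mh_\hbar)$ to a product $*_{PBW}$ on polynomial functions on $\mh^*$. It is a series of bidifferential
operators, and thus makes sense for smooth functions on $U$. A {\em dynamical twist quantization} of $r$
(with trivial associator) is an $\mh$-equivariant map $J:U\to\otimes^2U\mg[[\hbar]]$ such that
\begin{equation}\label{eq:limit}
J=1\otimes1+O(\hbar)\,,\qquad J-J^{2,1}=\hbar r+O(\hbar^2)\,,
\end{equation}
\begin{equation}\label{eq:twist}
J^{12,3}(\la)*_{PBW}J^{1,2}(\la+\hbar h^{(3)})=J^{1,23}(\la)*_{PBW}J^{2,3}(\la)\,.
\end{equation}
Here $J^{12,3}=(\Delta\otimes{\rm id})(J)$, $J^{1,23}=({\rm id}\otimes\Delta)(J)$, and the shift of a function
$u$ is
$$
u(\la+\hbar h^{(j)})=\sum_{k\geq0}\frac{\hbar^k}{k!}\sum_{i_1,\dots,i_k}
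\frac{\partial^ku}{\partial\la^{i_1}\cdots\partial\la^{i_k}}\,(h_{i_1}\cdots h_{i_k})^{(j)}\,,
$$
the last factor being placed in the $j$-th copy of $U\mg$.
Our purpose is to give a simpler proof of the following result.

\begin{thm}[Alekseev--Calaque \cite{AC}]\label{main}
If $r$ is symplectic, then it has a dynamical twist quantization with trivial associator.
\end{thm}

The case $\mh=0$ is due to Drinfeld \cite{Dr}, and the case of an abelian base to Xu \cite[Theorem 5.3]{X2}.
Other existence results over a nonabelian base assume a polarization \cite{EE}, or assume that $r$ is formal and
that $\mh$ has an invariant complement \cite{C}. The proof in \cite{AC} has four steps. One constructs a Fedosov
star-product on $M$, and shows that it is $G$-invariant and strongly $\mh$-invariant. One then modifies it by a
gauge transformation to make it {\em compatible} in the sense of \cite{X}. Finally, one uses the computations of
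\cite{X} to translate the associativity of a compatible star-product into (\ref{eq:twist}).

We obtain the twist directly, from the formula
\begin{equation}\label{eq:cob}
J(\mu)=(T^{12})^{-1}\,T^1\,T^2\,.
\end{equation}
Here $T$ is an element of $U\mg$ with coefficients in a Weyl algebra $W$, and $\mu$ is a lift of the dynamical
variable $\la$ to $W$. The element $T$ solves $DT+\vartheta T=0$, where $D$ is a flat connection on $W$ and
$\vartheta$ is the Maurer--Cartan form of $G$. As $\vartheta$ is primitive, the right-hand side of (\ref{eq:cob})
is killed by $D$, which forces it to be a function of $\mu$. Equation (\ref{eq:twist}) then amounts to
$(T^1T^2)T^3=T^1(T^2T^3)$. In this way the star-product on $M$, its two invariance properties, the gauge
transformation and the theory of compatible star-products all disappear from the proof.

What we have in common with \cite{AC} is Fedosov's inductive construction of flat connections and flat sections
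\cite{F}, and the formula for $\mu$, which is known from the theory of quantum momentum maps \cite{F1,GR}.
We prove the little that we need of these, starting from an explicit connection which may have torsion
(as in \cite{KS}). Coboundary formulas for particular dynamical twists, with scalar coefficients, are known as
vertex-IRF transformations \cite{BBB,EN}, and deducing (\ref{eq:twist}) from a triple product is familiar from
the exchange construction \cite{EV}. For $\mh=0$, Esposito, Schnitzer and Waldmann \cite{ESW} already use
Fedosov's construction with coefficients in $U\mg$; they obtain a twist by deforming the tensor algebra of $U\mg$.

The text has two parts. In Section 1 we give a criterion for (\ref{eq:cob}) to define a quantization of $r$.
In Section 2 we construct $W$, $\mu$ and $T$, and deduce Theorem \ref{main}.

\medskip
\noindent{\bf Notations.}
We put $\mO_U=C^\infty(U)$ and, for vectors, $x\wedge y=x\otimes y-y\otimes x$. An arrow indicates a left
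invariant tensor field on $G$. An element $h\in\mh$ defines a linear function $\la_h$ on $U$, whose hamiltonian
vector field on $M$ is
$$
\chi_h=\{\la_h,-\}=\sum_i\la_{[h,h_i]}\frac{\partial}{\partial\la^i}+\overrightarrow{h}\,.
$$
Equivariance of $J$ means that $\chi_hJ+\ad_hJ=0$ for all $h$. Since symmetrization is equivariant, we have
$[\la_h,u]_{*_{PBW}}=\hbar\chi_hu$ for $u\in\mO_U$. Superscripts on $T$ and $J$ always refer to copies of $U\mg$;
for instance $T^{12}=\Delta(T)$. Commutators and derivations are graded by the degree of differential forms.

\section{A criterion for a coboundary to be a dynamical twist quantization}

In this section $W=\prod_{n\geq0}W_n$ is any complete graded associative algebra whose center contains
$\mO_U[[\hbar]]$, with $\mO_U\subset W_0$ and $\hbar\in W_2$. We call this grading the {\em weight}, and write
$\wt(x)$ for the lowest weight occurring in $x$. For a vector space $V$ we set $W\hot V=\prod_nW_n\otimes V$.
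We suppose given a linear map $\mh\to W$, $h\mapsto\mu_h$, such that
\begin{equation}\label{eq:mu}
\wt(\mu_h-\la_h)\geq1\,,\qquad[\mu_h,\mu_{h'}]=\hbar\mu_{[h,h']}\qquad(h,h'\in\mh)\,.
\end{equation}

\subsection{Functions of $\mu$}\label{sec:functions}

Put $\nu_i=\mu_{h_i}-\la^i$. For $u\in\mO_U$ we define $u(\mu)\in W$ by Taylor's formula:
$$
u(\mu)=\sum_{k\geq0}\frac1{k!}\sum_{i_1,\dots,i_k}
\frac{\partial^ku}{\partial\la^{i_1}\cdots\partial\la^{i_k}}\,\nu_{i_1}\cdots\nu_{i_k}\,.
$$
If $u=\la_h^n$, then $u(\mu)=\mu_h^n$ by the binomial formula. By linearity we obtain maps
$(\mO_U\otimes(U\mg)^{\otimes m})[[\hbar]]\to W\hot(U\mg)^{\otimes m}$, and we denote the image of
$u(\la+\hbar h^{(j)})$ by $u(\mu+\hbar h^{(j)})$.

The identities involving $u(\mu)$ that appear below need only be checked on the powers $\la_h^n$, which span
the polynomials. Indeed, in each weight they take the form of a finite sum
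$\sum_\alpha(\partial^\alpha u)w_\alpha=0$, with $w_\alpha$ independent of $u$. If such an identity holds for
polynomials, testing it on monomials of increasing degree shows that all $w_\alpha$ vanish. An identity involving
two functions is treated one argument at a time.

\begin{lem}\label{lem:morphism}
The map $u\mapsto u(\mu)$ is injective, and $(u*_{PBW}v)(\mu)=u(\mu)v(\mu)$.
\end{lem}
\begin{proof}
The map is injective because it does not change the term of lowest weight. On polynomials it is the composition
of symmetrization with the algebra morphism $U(\mh_\hbar)\to W$ given by (\ref{eq:mu}), so it is multiplicative.
\end{proof}

\subsection{The criterion}

\begin{prop}\label{prop:criterion}
Let $T\in W\hot U\mg$ and $J\in(\mO_U\otimes(U\mg)^{\otimes2})[[\hbar]]$ satisfy
\begin{itemize}
\item[(a)] $\wt(T-1)\geq1$ and $\wt([T^1,T^2]-\hbar r)\geq3$;
\item[(b)] $\mu_hT=T(\mu_h+\hbar h)$ for all $h\in\mh$;
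\item[(c)] $T^1T^2=T^{12}J(\mu)$.
\end{itemize}
Then $J$ is a dynamical twist quantization of $r$.
\end{prop}
\begin{proof}
By (a) the element $T$ is invertible, and the weight $0$ part of (c) gives $J=1\otimes1+O(\hbar)$.
Exchanging the two copies of $U\mg$ in (c) and subtracting, we find
$$
[T^1,T^2]=T^{12}\,(J-J^{2,1})(\mu)\,.
$$
The weight $2$ part of this equality gives the rest of (\ref{eq:limit}).

By (b), both $S=T^1T^2$ and $S=T^{12}$ satisfy $\mu_hS=S(\mu_h+\hbar\Delta(h))$. Hence $J(\mu)$ commutes with
$\mu_h+\hbar\Delta(h)$. By Lemma \ref{lem:morphism} this means that $\chi_hJ+\ad_hJ=0$, so $J$ is equivariant.

Condition (b) also gives $\mu_h^nT=T(\mu_h+\hbar h)^n$, and therefore $u(\mu)T=T\,u(\mu+\hbar h^{(1)})$ for all
$u\in\mO_U$. Using this, (c), and the images of (c) under $\Delta\otimes{\rm id}$ and ${\rm id}\otimes\Delta$,
we compute
\begin{align*}
(T^1T^2)T^3&=T^{12}J^{1,2}(\mu)\,T^3=T^{12}T^3J^{1,2}(\mu+\hbar h^{(3)})\\
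&=T^{123}J^{12,3}(\mu)\,J^{1,2}(\mu+\hbar h^{(3)})\,,\\
T^1(T^2T^3)&=T^1T^{23}J^{2,3}(\mu)=T^{123}J^{1,23}(\mu)\,J^{2,3}(\mu)\,.
\end{align*}
Cancelling $T^{123}$ and applying Lemma \ref{lem:morphism} yields (\ref{eq:twist}).
\end{proof}

\section{The case of a symplectic dynamical $r$-matrix}

From now on $r$ is symplectic. We construct data to which Proposition \ref{prop:criterion} applies.

\subsection{Invariant forms with values in the Weyl algebra}

Let $(e_a)_a$ be the frame of $TM$ formed by the $\partial/\partial\la^i$ and a basis of left invariant vector
fields on $G$, and let $(\theta^a)_a$ be the dual frame. Repeated indices $a,b,c$ are summed over.
The algebra $\Omega$ of $G$-invariant forms on $M$ is the exterior algebra over $\mO_U$ on the $\theta^a$.
It is stable under $d$, and under the contraction $\iota_h$ and the Lie derivative $L_h$ along $\chi_h$.
The formula for $\chi_h$ shows that $L_h$ acts on the $\theta^a$ by a {\em constant} matrix $\ell_h$.

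Write $\pi_r=\pi^{ab}e_a\otimes e_b$, let $(\omega_{ab})$ be the inverse of the matrix $\pi=(\pi^{ab})$, and put
$\omega=\frac12\omega_{ab}\theta^a\theta^b$. Since $\pi_r$ is Poisson and $\chi_h$ is hamiltonian,
$$
d\omega=0\,,\qquad\iota_h\omega=d\la_h\,,\qquad L_h\omega=0\,,\qquad L_h\pi_r=0\,.
$$
Let $\vartheta=\theta^a\otimes x_a\in\Omega\otimes U\mg$ be the left Maurer--Cartan form of $G$; thus
$x_a\in\mg$ is the component of $e_a$ along $G$. We have $\pi^{ab}x_a\otimes x_b=r$ and
\begin{equation}\label{eq:MC}
d\vartheta+\vartheta\vartheta=0\,,\qquad\iota_h\vartheta=h\,,\qquad(L_h+\ad_h)\vartheta=0\,.
\end{equation}

Introduce even variables $y^a$, and equip $C=\Omega[[y,\hbar]]$ with the Moyal product
$$
fg=\exp\Big(\frac\hbar2\,\pi^{ab}\frac{\partial}{\partial y^a}\frac{\partial}{\partial z^b}\Big)
f(y)g(z)\Big|_{z=y}\,.
$$
Give weight $0$ to $\Omega$, weight $1$ to the $y^a$ and weight $2$ to $\hbar$. Then $C$ is the completion of the
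graded algebra generated over $\Omega[\hbar]$ by the $y^a$, with relations $[y^a,y^b]=\hbar\pi^{ab}$.
All commutators are divisible by $\hbar$, and $[y^a,f]=\hbar\pi^{ab}\partial f/\partial y^b$. In particular,
central elements do not depend on $y$. We take for $W$ the subalgebra of $0$-forms in $C$.

Let $\delta=\theta^a\partial/\partial y^a$. On forms of degree $p>0$ that are homogeneous of degree $m$ in $y$
let $\kappa=\frac1{p+m}y^a\iota_{e_a}$, where $y^a$ acts by ordinary multiplication of power series; put
$\kappa=0$ on $W$. These operators have weights $-1$ and $1$. On forms of positive degree they satisfy the Koszul
identity $\delta\kappa+\kappa\delta={\rm id}$, so that
\begin{equation}\label{eq:koszul}
\delta f=0\quad\Longrightarrow\quad f=\delta\kappa f\qquad(f\textrm{ of positive degree})\,.
\end{equation}

We call a continuous $\hbar$-linear derivation $X$ of $C$ {\em linear} if it preserves $\Omega$ and
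$Xy^a=X^a_by^b$ with $X^a_b\in\Omega$. A derivation $X$ of $\Omega$ and a matrix $(X^a_b)$ of the same degree
define a linear derivation exactly when they respect the relations, that is when
\begin{equation}\label{eq:linear}
X\pi^{ab}=X^a_c\pi^{cb}+X^b_c\pi^{ac}\,.
\end{equation}
Linear derivations are closed under commutators. They preserve the space of {\em quadratic} elements, by which
we mean the $\Omega$-span of the $y^ay^b+y^by^a$.

\begin{lem}\label{lem:inner}
A linear derivation $X$ which vanishes on $\Omega$ equals $\frac1\hbar[q,-]$ for a unique quadratic element $q$.
If $Y$ is any linear derivation, the element associated with $[Y,X]$ is $Yq$.
\end{lem}
\begin{proof}
By (\ref{eq:linear}) the matrix $X^a_c\pi^{cb}$ is symmetric, hence so is $S_{bc}=\omega_{ba}X^a_c$.
The element $q=-\frac12S_{bc}y^by^c$ satisfies $\frac1\hbar[q,y^a]=\pi^{ab}S_{bc}y^c=Xy^a$, as required.
It is unique because a central quadratic element is zero. The last claim follows from the Leibniz rule.
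\end{proof}

We extend $\iota_h$, $L_h$ and $d$ to linear derivations $\iota_h$, $L_h$ and $\nabla$ of $C$ by setting,
in matrix notation,
$$
\iota_hy=0\,,\qquad L_hy=\ell_hy\,,\qquad\nabla y=\Gamma y\quad\textrm{with}\quad\Gamma=\tfrac12(d\pi)\pi^{-1}\,.
$$
Condition (\ref{eq:linear}) is immediate for $\iota_h$ and $\nabla$. For $L_h$ it reads
$L_h\pi=\ell_h\pi+\pi\ell_h^t$, which expresses the invariance of $\pi_r$. As $\ell_h$ is constant, this implies
$L_h\Gamma=\ell_h\Gamma-\Gamma\ell_h$, that is $[L_h,\nabla]=0$. The identities $[L_h,L_{h'}]=L_{[h,h']}$ and
$[L_h,\iota_{h'}]=\iota_{[h,h']}$ remain true on $C$. Moreover $L_h$ commutes with $\kappa$, since it acts on the
$y^a$ and on the $\theta^a$ by the same constant matrix.

Lemma \ref{lem:inner} now provides quadratic elements $R$ (a $2$-form) and $q_h$ (a $0$-form) such that
\begin{equation}\label{eq:Rq}
\nabla^2=\frac1\hbar[R,-]\,,\qquad L_h-[\nabla,\iota_h]=\frac1\hbar[q_h,-]\,.
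\end{equation}
Take commutators of these derivations with $\nabla$ and with the Lie derivatives, noting that
$[\nabla,L_h-[\nabla,\iota_h]]=[\iota_h,\nabla^2]$. The same lemma gives
\begin{equation}\label{eq:bianchi}
\nabla R=0\,,\qquad\nabla q_h=\iota_hR\,,\qquad L_hR=0\,,\qquad L_hq_{h'}=q_{[h,h']}\,.
\end{equation}

\subsection{A flat connection and its momentum map}

For a $1$-form $\gamma\in C$ put
$$
D_\gamma=\nabla+\frac1\hbar[\gamma,-]\,,\qquad F(\gamma)=\omega+R+\nabla\gamma+\frac1\hbar\gamma\gamma\,.
$$
Since $\omega$ is central and $\nabla(\omega+R)=0$, expanding gives the usual identities
$$
D_\gamma^2=\frac1\hbar[F(\gamma),-]\,,\qquad D_\gamma F(\gamma)=0\,.
$$
The $1$-form $\gamma_1=2\kappa\omega=-\omega_{ab}\theta^ay^b$ is killed by all $L_h$. It satisfies
$\frac1\hbar[\gamma_1,-]=-\delta$, whence $\frac1\hbar\gamma_1\gamma_1=-\frac12\delta\gamma_1=-\omega$.
Say that $\gamma$ is {\em admissible} if it is killed by all $L_h$ and $\wt(\gamma-\gamma_1)\geq2$. In that case
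$D_\gamma+\delta$ does not lower the weight, $\wt F(\gamma)\geq1$, and $L_hF(\gamma)=0$.

\begin{prop}[after Fedosov]\label{prop:flat}
There is an admissible $\gamma$ with $F(\gamma)=0$.
\end{prop}
\begin{proof}
Let $\gamma$ be admissible with $\wt F(\gamma)\geq n\geq1$, and let $F_n$ be the weight $n$ part of $F(\gamma)$.
The weight $n-1$ part of $D_\gamma F(\gamma)=0$ says that $\delta F_n=0$. By (\ref{eq:koszul}), the element
$\eta=\kappa F_n$ of weight $n+1$ satisfies $\delta\eta=F_n$. Then $\gamma+\eta$ is admissible, and
$$
F(\gamma+\eta)=\big(F(\gamma)-F_n\big)+(D_\gamma+\delta)\eta+\frac1\hbar\eta\eta
$$
has weight at least $n+1$, the last term being of weight $2n$. Starting from $\gamma_1$, these corrections
converge to a solution.
\end{proof}

Fix such a $\gamma$ and write $D=D_\gamma$. This is a derivation of square zero, which extends $d$ and commutes
with all $L_h$. Define
$$
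\mu_h=\la_h+q_h-\iota_h\gamma\in W\qquad(h\in\mh)\,.
$$
As $\la_h$ is central, the second equality in (\ref{eq:Rq}) becomes
\begin{equation}\label{eq:cartan}
L_h=[D,\iota_h]+\frac1\hbar[\mu_h,-]\,.
\end{equation}
From now on, operators on $C$ act on $C\hot(U\mg)^{\otimes m}$ through the first factor.

\begin{prop}\label{prop:kernel}
The map $\mu$ satisfies (\ref{eq:mu}). An element of $W\hot(U\mg)^{\otimes m}$ is killed by $D$ if and only if it
is of the form $u(\mu)$, with $u\in(\mO_U\otimes(U\mg)^{\otimes m})[[\hbar]]$.
\end{prop}
\begin{proof}
By (\ref{eq:Rq}), the equality $L_h\gamma=0$ can be written
$\frac1\hbar[\gamma,q_h]-\nabla\iota_h\gamma=\iota_h\nabla\gamma$. Together with (\ref{eq:bianchi}) this gives,
term by term,
\begin{align*}
D\mu_h&=d\la_h+\nabla q_h+\Big(\frac1\hbar[\gamma,q_h]-\nabla\iota_h\gamma\Big)
-\frac1\hbar[\gamma,\iota_h\gamma]\\
&=\iota_h\omega+\iota_hR+\iota_h\nabla\gamma+\frac1\hbar\iota_h(\gamma\gamma)=\iota_hF(\gamma)=0\,.
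\end{align*}
So (\ref{eq:cartan}) yields $[\mu_h,\mu_{h'}]=\hbar L_h\mu_{h'}$. This equals $\hbar\mu_{[h,h']}$, by
(\ref{eq:bianchi}) and because $L_h\iota_{h'}\gamma=\iota_{[h,h']}\gamma$. Clearly $\wt(\mu_h-\la_h)\geq1$,
so (\ref{eq:mu}) holds.

Since $D$ kills the powers $\mu_h^n$, it kills every $u(\mu)$ (see \S\ref{sec:functions}). Conversely, let $DK=0$.
The term of lowest weight of $K$ is a $0$-form killed by $\delta$, so it does not depend on $y$: it equals
$\hbar^ku_k$ with $u_k\in\mO_U\otimes(U\mg)^{\otimes m}$. Then $K-\hbar^ku_k(\mu)$ is killed by $D$ and has higher
weight. Repeating the argument, we get $K=u(\mu)$ with $u=\sum_k\hbar^ku_k$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first find $T\in W\hot U\mg$ such that
\begin{equation}\label{eq:T0}
\wt(T-1-y^a\otimes x_a)\geq2\,,\qquad(L_h+\ad_h)T=0\quad(h\in\mh)\,,
\end{equation}
\begin{equation}\label{eq:T}
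DT+\vartheta T=0\,.
\end{equation}
By (\ref{eq:MC}), the operator $D+\vartheta$ has square zero and commutes with $L_h+\ad_h$, and the element
$1+\kappa\vartheta=1+y^a\otimes x_a$ satisfies (\ref{eq:T0}). For any $T$ satisfying (\ref{eq:T0}), the error
$E=(D+\vartheta)T$ has weight at least $1$, because $\delta(y^a\otimes x_a)=\vartheta$. Let $E_n$ be its term of
lowest weight $n$. From $(D+\vartheta)E=0$ we get $\delta E_n=0$. By (\ref{eq:koszul}), adding $\kappa E_n$ to $T$
raises the weight of the error, and it preserves (\ref{eq:T0}). In the limit we obtain (\ref{eq:T}).

It remains to check the three conditions of Proposition \ref{prop:criterion}.

(a) Up to terms of weight at least $3$, we have $[T^1,T^2]=[y^a,y^b]\otimes x_a\otimes x_b=\hbar r$.

(b) We have $L_hT=Th-hT$ by (\ref{eq:T0}), and $\iota_hDT=-hT$ by (\ref{eq:T}) and (\ref{eq:MC}).
Hence (\ref{eq:cartan}) gives $[\mu_h,T]=\hbar\,Th$.

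(c) The form $\vartheta$ takes its values in $\mg$, so $\Delta(\vartheta)=\vartheta^{(1)}+\vartheta^{(2)}$.
Its coefficients are central in $C$, so $\vartheta^{(2)}$ commutes with $T^1$. Therefore $S=T^{12}$ and $S=T^1T^2$
both solve
$$
DS+(\vartheta^{(1)}+\vartheta^{(2)})S=0\,.
$$
It follows that $D$ kills $(T^{12})^{-1}T^1T^2$. By Proposition \ref{prop:kernel} this element equals $J(\mu)$
for some $J\in(\mO_U\otimes(U\mg)^{\otimes2})[[\hbar]]$.

By Proposition \ref{prop:criterion}, $J$ is a dynamical twist quantization of $r$. \qed

\begin{rmq}
If $\mh=0$ and $\mg$ is abelian, then $D=-\delta$ and $T=\exp(y^a\otimes x_a)$. Formula (\ref{eq:cob}) is then
Weyl's commutation relation, and $J=\exp(\hbar r/2)$.
\end{rmq}

\begin{rmq}
The only function inverted in the construction is $\det\pi$. Each coefficient of $J$ is therefore a polynomial in
$\la$, the components of $r$ and their derivatives, and $(\det\pi)^{-1}$. In particular, if $r$ is rational then
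so is $J$, order by order in $\hbar$.
\end{rmq}

\end{document}
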